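\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\No}[1]{\left\|#1\right\|}
\def\E{\mathbb{E}}\def\F{\mathbb{F}}\def\P{\mathbb{P}}
\def\bD{\mathbb{D}}\def\bH{\mathbb{H}}\def\bL{\mathbb{L}}\def\bM{\mathbb{M}}\def\bS{\mathbb{S}}
\def\Fc{\mathcal{F}}\def\Qc{\mathcal{Q}}
\def\eps{\varepsilon}\def\1{\mathbf{1}}

\title{Sharp {\sl a priori} and stability estimates for supersolutions of BSDEs in general filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the component $Y$ of a supersolution of a BSDE controls the components $(Z,M,K)$, in an arbitrary filtration. Suppose that two supersolutions with the same Lipschitz generator are at distance $\eps$ in $\bS^p$, $p\ge1$, and that their non-decreasing parts have size $\kappa$. Then their martingale parts are at distance at most $(2+o(1))\sqrt{\kappa\eps}$, and both the exponent and the constant are optimal. The non-decreasing parts are stable in $\rho$-variation if and only if $\rho>1$. The exact order is $\eps^{1-1/\rho}$ for $\rho<2$, $\sqrt{\eps\log\log(1/\eps)}$ for $\rho=2$, and $\sqrt\eps$ for $\rho>2$. The {\sl a priori} bound for a single supersolution needs only a one-sided subquadratic growth condition. For $p<1$ these estimates fail in general, and we prove a weak-$\bL^1$ substitute.

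\vspace{3mm}
\noindent{\bf Key words:} Backward SDE, supersolution, Doob--Meyer decomposition, stability, variation norms, reflected backward SDE.

\vspace{3mm}
\noindent{\bf MSC Classification:} 60H10, 60G07, 60G44.
\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion in a filtration that it need not generate. A supersolution of the backward stochastic differential equation (BSDE) with terminal condition $\xi$ and generator $g$ is a quadruple $(Y,Z,M,K)$ such that
\begin{equation}\label{eq:bsde}
Y_t=\xi-\int_t^Tg_s(Y_s,Z_s)ds-\int_t^TZ_s\cdot dW_s-\int_t^TdM_s+K_T-K_t,\quad t\in[0,T],
\end{equation}
where $M$ is a martingale orthogonal to $W$ and $K$ is predictable and non-decreasing. The notion goes back to El Karoui, Peng and Quenez \cite{EPQ}. It underlies reflected BSDEs \cite{EKPPQ}, the non-linear Doob--Meyer decomposition \cite{Peng} and second order BSDEs \cite{PTZ}. In these problems $Y$ can usually be estimated directly, and one has to pass this information on to $(Z,M,K)$.

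Bouchard, Possama\"i, Tan and Zhou \cite{BPTZ} showed how to do so without quasi left-continuity of the filtration, starting from an inequality of Meyer \cite{Meyer}. They take $p>1$ and a Lipschitz generator. Their Theorem 2.1 bounds $(Z,M,K)$ in terms of $\No{Y}_{\bS^p}$ and $g(0,0)$. Their Theorem 2.2 concerns the difference of two supersolutions. If these have the same generator, lie in a fixed bounded set and satisfy $\No{\delta Y}_{\bS^p}\le\eps\le1$, it reads
\begin{equation}\label{eq:old}
\No{\delta Z}_{\bH^p}+\No{\delta(M-K)}_{\bM^p}\le C\eps^{\frac12\wedge(1-\frac1p)}.
\end{equation}
The exponent degenerates as $p\downarrow1$. Moreover $M$ and $K$ are not separated, and \cite[Example A.1]{BPTZ} is given as evidence that they cannot be.

Several particular cases are better understood. For $g=0$, the bound for one supersolution extends to $p=1$ by Lenglart, L\'epingle and Pratelli \cite{LLP}. For $g=0$ and $p=1$, the separate convergence of the martingale and finite variation parts is due to Barlow and Protter \cite{BP}. For $p=2$ the square root is classical \cite{EKPPQ}, and Possama\"i and Rodrigues \cite{PR} have developed the $\bL^2$ theory in general filtrations. We claim no novelty for the exponent $1/2$ in these cases. For reflected BSDEs with random horizon and a common obstacle, Lin, Ren, Touzi and Yang \cite{LRTY} bound $\delta Z$ and $\delta(M-K)$ in $\bL^p$ by the square root of the perturbation of the data, measured in $\bL^{p'}$ with $p'>p>1$. For equations without the martingale $M$, Ren, Touzi and Yang \cite{RTY} estimate moments of order less than one through a norm of class (D) type.

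The aim of this paper is to find the optimal form of the two theorems of \cite{BPTZ}.

\vspace{0.5em}
(i) The {\sl a priori} estimate holds for all $p\ge1$, under an upper bound on $g$ alone. This bound may have random coefficients and any growth $\No{z}^\gamma$ with $\gamma<2$ (Theorem \ref{th:main1}). The resulting power of $Y$ and the restriction $\gamma<2$ are optimal (Example \ref{ex:growth}).

\vspace{0.5em}
(ii) For all $p\ge1$, each of $\delta Z$, $\delta M$ and $\delta K$ is of order $\sqrt\eps$, and $\delta K$ is also controlled in every $\rho$-variation norm with $\rho>1$ (Theorem \ref{th:main2}). For every Lipschitz generator, this gives the exact asymptotics of the modulus of continuity of the martingale part, and its exact order for $K$ in each of these norms (Theorem \ref{th:sharp}). In particular, Lipschitz stability and stability of $K$ in total variation are both false.

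\vspace{0.5em}
(iii) For $p<1$ the estimates remain true if $M$ is continuous, but fail in a Brownian--Poisson filtration. In every filtration they have a weak-$\bL^1$ version (Section \ref{sec:small}).

\vspace{0.5em}
Two obstacles appear when It\^o's formula is applied to $|\delta Y|^2$. The first is the bracket $[\delta M,\delta K]$. It disappears if the integrand $\delta Y_-$ of the martingale term is replaced by the predictable projection of $\delta Y$. The second is that this martingale term must be estimated in $\bL^{p/2}$, where the Burkholder--Davis--Gundy (BDG) inequality fails for $p<2$. We divide the integrand by its running maximum, a device that goes back to Garsia \cite{Garsia}, and bound the integral pathwise by a product. Related moment inequalities were obtained differently by Friz and Zorin-Kranich \cite{FZK}. The outcome is a single inequality, Proposition \ref{prop:key}, from which both the {\sl a priori} bound and the stability of the martingale part follow. The variation estimates use in addition a martingale inequality proved in the Appendix. Section \ref{sec:rbsde} treats reflected BSDEs.

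\vspace{0.5em}
\noindent{\bf Notations.} We fix $T>0$ and a probability space $(\Omega,\Fc,\P)$ with a filtration $\F=(\Fc_t)_{t\le T}$ satisfying the usual conditions. It carries a $d$-dimensional $\F$-Brownian motion $W$. Local martingales are c\`adl\`ag, and $\phi\star N$ is the stochastic integral of $\phi$ against $N$.

\begin{itemize}
\item We write $X^*_t:=\sup_{s\le t}|X_s|$, $X^*:=X^*_T$ and $\No{\zeta}_p:=\E[|\zeta|^p]^{1/p}$, and set
$$\No{Y}_{\bS^p}:=\No{Y^*}_p,\qquad\No{Z}_{\bH^p}:=\Big\|\Big(\int_0^T\No{Z_s}^2ds\Big)^{1/2}\Big\|_p,\qquad\No{M}_{\bM^p}:=\big\|[M]_T^{1/2}\big\|_p.$$
\item For a l\`adl\`ag process $X$, we set $\Delta X_t:=X_t-X_{t-}$ and $\Delta^+X_t:=X_{t+}-X_t$, with $\Delta X_0=\Delta^+X_T=0$. If $A$ has finite variation, then $A^r_t:=A_t-\sum_{s<t}\Delta^+A_s$ is its right-continuous part, and $[A]_t:=\sum_{s\le t}(\Delta A_s)^2+\sum_{s<t}(\Delta^+A_s)^2$.
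\item For a path $x$, $\rho\in[1,\infty]$ and an integer $n\ge1$,
$$V_{\rho,n}(x):=\sup\big\{\No{(x_{t_i}-x_{s_i})_{i\le n}}_{\ell^\rho}:\ s_1\le t_1\le s_2\le\dots\le s_n\le t_n\big\}.$$
The $\rho$-variation is $V_\rho:=\sup_nV_{\rho,n}$. These are seminorms. Thus $V_1$ is the total variation, and $x^*\le V_\infty(x)$ if $x_0=0$.
\item For $r\ge1$,
$$b_\rho(r):=r^{\frac1\rho-\frac12}\ \text{ if }\rho<2,\qquad b_2(r):=\sqrt{\log\log(16r)},\qquad b_\rho(r):=1\ \text{ if }\rho>2.$$
\end{itemize}
The exponential weights of \cite{BPTZ} give equivalent norms, so we omit them. Constants $C$ may change from line to line and never depend on the filtration.

\section{{\it A priori} estimates}

We do not include any moment condition in the definition of a supersolution.

\begin{Definition}
A supersolution with generator $g$ is a quadruple $(Y,Z,M,K)$ satisfying \eqref{eq:bsde} with $\xi=Y_T$, where $Y$ is adapted and l\`adl\`ag, $Z$ is predictable, $M$ is a local martingale with $M_0=0$ and $[M,W]=0$, $K$ is predictable and non-decreasing with $K_0=0$, and $g(Y,Z)$ is progressively measurable with $\int_0^T(\No{Z_s}^2+|g_s(Y_s,Z_s)|)ds<\infty$ a.s.
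\end{Definition}

\subsection{Estimates for one supersolution}

\begin{Theorem}\label{th:main1}
Let $p\ge1$ and $\gamma\in[1,2)$, and let $(Y,Z,M,K)$ be a supersolution. Assume that
$$g_t(Y_t,Z_t)\le f_t+\ell_t\No{Z_t}^\gamma,\quad dt\otimes d\P\text{-a.e.},$$
where $f,\ell\ge0$ are measurable, and $F:=\int_0^Tf_tdt$ and $\Lambda:=\big(\int_0^T\ell_t^{2/(2-\gamma)}dt\big)^{1-\gamma/2}$ are a.s.\ finite. Set
$$\Theta:=\big\|Y^*+\sqrt{Y^*F}+(\Lambda Y^*)^{\frac1{2-\gamma}}\big\|_p.$$
Then, for some $C=C(p,\gamma)$,
$$\No{Z}_{\bH^p}+\No{M}_{\bM^p}\le C\Theta,\qquad\No{K_T}_p\le C\Theta+\Big\|F+\Lambda\Big(\int_0^T\No{Z_t}^2dt\Big)^{\gamma/2}\Big\|_p.$$
In particular, if $g_t(y,z)\le f_t+L(|y|+\No{z})$ for a constant $L$, then
\begin{equation}\label{eq:lin}
\No{Z}_{\bH^p}+\No{M}_{\bM^p}+\No{K_T}_p\le C(p,L,T)\big(\No{Y}_{\bS^p}+\No{F}_p\big).
\end{equation}
\end{Theorem}

Taking $f=|g(0,0)|$ in \eqref{eq:lin} recovers \cite[Theorem 2.1]{BPTZ}.

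We first prove two results on general semimartingales, which will also serve for differences of supersolutions. Let
$$X=X_0+N+A,$$
where $X_0$ is $\Fc_0$-measurable, $N$ is a local martingale, $A$ is predictable with paths of finite variation (not necessarily right-continuous), and $N_0=A_0=0$. Define
$$P:=X-\Delta N,\qquad Q_t:=([N]_t+[A]_t)^{1/2},\qquad I_t:=\int_{(0,t]}X_{s-}dA^r_s+\sum_{0\le s<t}X_s\Delta^+A_s.$$

\begin{Lemma}\label{lem:path}
{\rm(i)} There is a predictable process $\phi$ with $|\phi|\le1$ such that $\bar N:=\phi\star N$ satisfies
\begin{equation}\label{eq:path}
Q_t^2\le X_t^2-2I_t+4P^*\bar N^*_t,\quad t\in[0,T],\ \text{a.s.}
\end{equation}
{\rm(ii)} For all $p\ge1$, $\No{P^*}_p\le(1+p)\No{X^*}_p$.
\end{Lemma}

\begin{proof}
(i) We have $P=X_-+\Delta A$ on $(0,T]$, so $P$ is predictable. It\^o's formula for l\`adl\`ag processes \cite[p.~538]{Lenglart} gives
$$X_t^2=X_0^2+2(X_-\star N)_t+2I_t+[N]_t+2[N,A^r]_t+[A]_t.$$
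Since $A^r$ is predictable, $[N,A^r]=\Delta A\star N$ by \cite[I.4.49]{JS}. Hence
\begin{equation}\label{eq:ito}
Q_t^2=X_t^2-X_0^2-2I_t-2(P\star N)_t.
\end{equation}
The non-decreasing process $D_t:=P^*_t=|P_t|\vee\sup_{s<t}|P_s|$ is predictable, because the last supremum is adapted and left-continuous. Let $\phi:=P/D$, with $0/0:=0$, so that $P\star N=D\star\bar N$.

Write $D=D^r+D'_-$, where $D'_t:=\sum_{s\le t}\Delta^+D_s$ and $D'_{0-}:=0$. Both $D^r$ and $D'$ are non-negative, non-decreasing, adapted and c\`adl\`ag. Moreover $D^r$ is predictable and $D^r_T+D'_T=P^*$. Integration by parts \cite[I.4.49]{JS} yields
$$(D\star\bar N)_t=(D^r_t+D'_t)\bar N_t-\int_{(0,t]}\bar N_{s-}dD^r_s-\int_{(0,t]}\bar N_sdD'_s.$$
Thus $|(P\star N)_t|\le2P^*\bar N^*_t$, and \eqref{eq:path} follows from \eqref{eq:ito}.

(ii) We may assume that $X^*\in\bL^p$. The predictable projection of $\Delta N$ is zero \cite[I.2.31]{JS}, so $P$ is the predictable projection of $X$. Let $J_t:=X^*_{t+}$ for $t<T$ and $J_T:=X^*$, and let $\tilde J$ be the compensator of $J-J_0$. On $(0,T]$, the predictable projection of $J$ is $J_-+\Delta\tilde J$. Since $|X|\le J$, we obtain $P^*\le J_T+\tilde J_T$. Finally, $\|\tilde J_T\|_p\le p\No{J_T}_p$ by the inequality for dual predictable projections \cite[VI.100]{DM}.
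\end{proof}

The next estimate involves only the smaller of the upward and downward parts of the drift. This is why it applies both to one supersolution and to the difference of two.

\begin{Proposition}\label{prop:key}
Let $p\ge1$, $\gamma\in[1,2)$ and $\eta>0$. Assume that $A=A^1-A^2$, where $A^1$ and $A^2$ are non-decreasing and null at $0$, and that for some random variables $v,\Lambda\ge0$,
$$A^1_t\wedge A^2_t\le v+\Lambda[N]_t^{\gamma/2},\quad t\in[0,T],\ \text{a.s.}$$
Then
$$\No{Q_T}_p\le(2+\eta)\big\|\sqrt{X^*v}\big\|_p+C(p,\gamma,\eta)\big\|X^*+(\Lambda X^*)^{\frac1{2-\gamma}}\big\|_p.$$
\end{Proposition}

\begin{proof}
We may assume that the right-hand side is finite. Set $G:=X^*\vee P^*$, which is in $\bL^p$ by Lemma \ref{lem:path}(ii). We have
$$|I_t|\le X^*(A^1_t+A^2_t),\qquad A^1_t+A^2_t=2(A^1_t\wedge A^2_t)+|A_t|,\qquad|A_t|\le2X^*+N^*_t.$$
Inserting these in \eqref{eq:path} gives
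$$Q_t^2\le4X^*v+4\Lambda X^*[N]_t^{\gamma/2}+5G^2+4G(N^*_t+\bar N^*_t).$$
We take square roots and use Young's inequality. For every $\theta\in(0,1)$, this gives
\begin{equation}\label{eq:master}
Q_t\le2\sqrt{X^*v}+\theta\big([N]_t^{1/2}+N^*_t+\bar N^*_t\big)+C(\theta,\gamma)\big(G+(\Lambda X^*)^{\frac1{2-\gamma}}\big).
\end{equation}
Let $\tau_k:=\inf\{t:[N]_t>k^2\}\wedge T$. Since $|\Delta N|=|X-P|\le2G$, we have $[N]^{1/2}_{\tau_k}\le k+2G$. As $[\bar N]\le[N]$, the BDG inequality provides $c_p$ such that
$$\big\|[N]_{\tau_k}^{1/2}+N^*_{\tau_k}+\bar N^*_{\tau_k}\big\|_p\le c_p\big\|[N]_{\tau_k}^{1/2}\big\|_p<\infty.$$
By \eqref{eq:master}, $\No{Q_{\tau_k}}_p$ is then finite. Since $[N]^{1/2}\le Q$, it satisfies
$$(1-\theta c_p)\No{Q_{\tau_k}}_p\le2\big\|\sqrt{X^*v}\big\|_p+C\big\|X^*+(\Lambda X^*)^{\frac1{2-\gamma}}\big\|_p.$$
Choose $\theta$ with $1-\theta c_p\ge2/(2+\eta)$. Almost surely $\tau_k=T$ for $k$ large, and monotone convergence concludes the proof.
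\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}]
We may assume that $\Theta<\infty$. Take $X=Y$, $N=Z\star W+M$ and
$$A^1=\int_0^\cdot g_s(Y_s,Z_s)^+ds,\qquad A^2=K+\int_0^\cdot g_s(Y_s,Z_s)^-ds.$$
By orthogonality, $[N]=\int_0^\cdot\No{Z_s}^2ds+[M]$. By H\"older's inequality, $A^1_t\le F+\Lambda(\int_0^t\No{Z_s}^2ds)^{\gamma/2}$. Proposition \ref{prop:key} with $v=F$ gives the first bound. The second follows from $K_T\le A^2_T\le2Y^*+N^*+A^1_T$ and the BDG inequality. For \eqref{eq:lin}, take $\gamma=1$ and $\ell=L$, and replace $f$ by $f+L|Y|$.
\end{proof}

\subsection{Stability of supersolutions}

Let $(Y^i,Z^i,M^i,K^i)$, $i=1,2$, be supersolutions with generators $g^i$. We write $\delta Y:=Y^1-Y^2$, and likewise for the other quantities. Suppose that
\begin{equation}\label{eq:gap}
\big|g^1_t(Y^1_t,Z^1_t)-g^2_t(Y^2_t,Z^2_t)\big|\le f_t+L\big(|\delta Y_t|+\No{\delta Z_t}\big),\quad dt\otimes d\P\text{-a.e.},
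\end{equation}
for a constant $L\ge0$ and a measurable process $f\ge0$, and set $F:=\int_0^Tf_tdt$. If $g^2$ is $L$-Lipschitz, one can take $f=|\delta g(Y^1,Z^1)|$. For arbitrary generators, one can take $L=0$ and $f$ equal to the left-hand side. Finally, set
$$\Qc:=\Big(\int_0^T\No{\delta Z_s}^2ds+[\delta M]_T+[\delta K]_T\Big)^{1/2}.$$

\begin{Theorem}\label{th:main2}
Let $p\ge1$, assume \eqref{eq:gap}, and let $0<\eps\le\kappa<\infty$ satisfy
$$\No{\delta Y}_{\bS^p}\le\eps,\qquad\No{K^1_T\wedge K^2_T+F}_p\le\kappa.$$
{\rm(i)} For every $\eta>0$,
$$\No{\Qc}_p\le(2+\eta)\sqrt{\kappa\eps}+C(p,L,T,\eta)\,\eps.$$
{\rm(ii)} For every $\rho\in[1,\infty]$,
$$\No{V_\rho(\delta K)}_p\le C(p,L,T,\rho)\sqrt{\kappa\eps}\;b_\rho(\kappa/\eps)+\No{F}_p.$$
In particular, $\No{\delta Z}_{\bH^p}+\No{\delta M}_{\bM^p}+\No{\delta K}_{\bS^p}\le C\sqrt{\kappa\eps}+\No{F}_p$.
\end{Theorem}

\begin{Remark}
(i) Up to a constant, $\Qc^2$ dominates the bracket of $\delta(M-K)$. One may take $\kappa=\eps+\No{K^1_T}_p+\No{F}_p$ and bound $K^1_T$ by \eqref{eq:lin}. Hence Theorem \ref{th:main2} implies \cite[Theorem 2.2]{BPTZ}, with exponent $1/2$ in \eqref{eq:old} for all $p\ge1$.

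(ii) There is no conflict with \cite[Example A.1]{BPTZ}. The non-decreasing processes in that example have size $\kappa$ of order $1/\eps$, so they leave every bounded set. The constant in \eqref{eq:old} is not uniform along such a family either.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{th:main2}]
(i) Let $u:=g^1(Y^1,Z^1)-g^2(Y^2,Z^2)$, and take
\begin{equation}\label{eq:diff}
X=\delta Y,\qquad N=\delta Z\star W+\delta M,\qquad A^1=K^2+\int_0^\cdot u_s^+ds,\qquad A^2=K^1+\int_0^\cdot u_s^-ds.
\end{equation}
Then $Q_T=\Qc$. By \eqref{eq:gap},
\begin{equation}\label{eq:Gamma}
\Gamma_t:=\int_0^t|u_s|ds\le F+LTX^*+L\sqrt T\,[N]_t^{1/2}.
\end{equation}
Since $A^1_t\wedge A^2_t\le K^1_T\wedge K^2_T+\Gamma_t$, Proposition \ref{prop:key} applies with $\gamma=1$, $\Lambda=L\sqrt T$ and $v=K^1_T\wedge K^2_T+F+LTX^*$. The Cauchy--Schwarz inequality gives $\|\sqrt{X^*v}\|_p\le\sqrt{\kappa\eps}+\sqrt{LT}\,\eps$, which proves (i).

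(ii) By (i) and \eqref{eq:Gamma}, $\No{N}_{\bM^p}\le C\sqrt{\kappa\eps}$ and $\No{\Gamma_T}_p\le\No{F}_p+C\sqrt{\kappa\eps}$. Moreover
\begin{equation}\label{eq:dK}
\delta K=N-(X-X_0)+\int_0^\cdot u_sds.
\end{equation}
It follows that $K^1_T+K^2_T=2(K^1_T\wedge K^2_T)+|\delta K_T|$ has $\bL^p$-norm at most $C\kappa$.

Consider the increments of a path $x$ over non-overlapping intervals, and remove the $n$ largest in absolute value. Each remaining one is at most $V_1(x)/n$ in absolute value, and these absolute values sum to at most $V_1(x)$. Therefore
$$V_\rho(x)\le V_{\rho,n}(x)+n^{\frac1\rho-1}V_1(x).$$
We also have $V_{\rho,n}(x)\le2n^{1/\rho}x^*$ and $V_{\rho,n}\le V_1$. Together with \eqref{eq:dK}, this yields
$$V_\rho(\delta K)\le V_{\rho,n}(N)+2n^{\frac1\rho}X^*+\Gamma_T+n^{\frac1\rho-1}(K^1_T+K^2_T).$$
By Lemma \ref{lem:var} in the Appendix,
$$\No{V_\rho(\delta K)}_p\le C\big(b_\rho(n)\sqrt{\kappa\eps}+n^{\frac1\rho}\eps+n^{\frac1\rho-1}\kappa\big)+\No{F}_p.$$
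Choose $n=\lceil\kappa/\eps\rceil$. Then $b_\rho(n)\le Cb_\rho(\kappa/\eps)$, and
$$n^{\frac1\rho}\eps+n^{\frac1\rho-1}\kappa\le3\sqrt{\kappa\eps}\,(\kappa/\eps)^{\frac1\rho-\frac12}\le3\sqrt{\kappa\eps}\;b_\rho(\kappa/\eps).\qedhere$$
\end{proof}

\subsection{Optimality of the estimates}

The bounds of Theorem \ref{th:main2} are attained for every Lipschitz generator and in every filtration.

\begin{Theorem}\label{th:sharp}
Fix $p\ge1$ and $\kappa>0$. Let $g$ be progressively measurable and $L$-Lipschitz in $(y,z)$, with $\int_0^T|g_t(0,0)|dt\in\bL^p$. Let $\mathcal A_\eps$ be the set of pairs of supersolutions with generator $g$ such that $Y^i\in\bS^p$ and $\No{K^i_T}_p\le\kappa$ for $i=1,2$, and $\No{\delta Y}_{\bS^p}\le\eps$. Then, as $\eps\downarrow0$,
$$\sup_{\mathcal A_\eps}\No{\delta Z}_{\bH^p}\ \sim\ \sup_{\mathcal A_\eps}\No{\Qc}_p\ \sim\ 2\sqrt{\kappa\eps}.$$
Moreover, for every $\rho\in[1,\infty]$, the ratio
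$$\frac{\sup_{\mathcal A_\eps}\No{V_\rho(\delta K)}_p}{\sqrt{\kappa\eps}\;b_\rho(\kappa/\eps)}$$
stays between two positive constants. For $\rho=1$ the denominator equals $\kappa$, so there is no stability in total variation.
\end{Theorem}

\begin{proof}
The upper bounds are those of Theorem \ref{th:main2} with $f=0$. We prove the lower bounds.

{\bf 1.} Fix $\theta\in(0,1)$, and set $a:=(1-\theta)\eps$ and $\sigma:=2(1-\theta)\sqrt{\kappa\eps}$. For $h\in(0,T)$, define a Brownian motion on $[0,1]$ by $B_s:=h^{-1/2}(W^1_{T-h+hs}-W^1_{T-h})$. Let $U=\sigma B-k^1+k^2$ be the reflection of $\sigma B$ in $[-a,a]$. Here $k^1$ and $k^2$ are continuous, non-decreasing and null at $0$, and they increase only on $\{U=a\}$ and $\{U=-a\}$ respectively. By It\^o's formula and the definition of $U$,
$$2a(k^1_1+k^2_1)=\sigma^2+2\sigma\int_0^1U_sdB_s-U_1^2,\qquad k^1_1-k^2_1=\sigma B_1-U_1.$$
Since $|U|\le a$, for $\eps$ small enough and independently of $h$,
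$$\No{k^i_1}_p\le\frac{\sigma^2}{4a}+C(\sigma+a)=(1-\theta)\kappa+C(\sigma+a)\le\kappa.$$
Set $K^i_t:=k^i_{(t-T+h)^+/h}$, $M^i:=0$, $Z^1:=\sigma h^{-1/2}e_1\1_{(T-h,T]}$ and $Z^2:=0$. Let $Y^i$ solve the forward equation
$$Y^i_t=\int_0^tg_s(Y^i_s,Z^i_s)ds+(Z^i\star W)_t-K^i_t.$$
By Gronwall's lemma, these are supersolutions with $Y^i\in\bS^p$. We have $\delta Y=0$ on $[0,T-h]$, and
$$\delta Y^*\le a+Lh\,\delta Y^*+L\sigma\sqrt h.$$
Hence $\delta Y^*\le\eps$ for $h$ small, and the pair belongs to $\mathcal A_\eps$. Since $\No{\delta Z}_{\bH^p}=\sigma$ and $\theta$ is arbitrary, the first claim follows.

{\bf 2.} Take $\theta=1/2$ and set $r:=\kappa/\eps$. Then $\sigma=\sqrt{\kappa\eps}$, and the increments of $U$ are bounded by $2a=\sigma r^{-1/2}$. Let $B^{(m)}$ be the restriction of $B$ to $\{0,1/m,\dots,1\}$. From $k^1-k^2=\sigma B-U$ we get
$$V_\rho(\delta K)\ge\sigma\big(V_\rho(B^{(m)})-m^{1/\rho}r^{-1/2}\big).$$
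For $\rho>2$, it is enough to take $m=1$. For $\rho\le2$, take $m=\lfloor r/4\rfloor$, so that $m^{1/\rho}r^{-1/2}\le\frac12m^{1/\rho-1/2}$. If $\rho<2$, H\"older's inequality gives
$$\E[V_\rho(B^{(m)})]\ge m^{\frac1\rho-1}\,\E[V_1(B^{(m)})]=\sqrt{2/\pi}\;m^{\frac1\rho-\frac12},$$
and $\sqrt{2/\pi}>1/2$. If $\rho=2$, we use a theorem of Lewko and Lewko \cite[Theorem 2]{LL}, which sharpens a result of Qian \cite{Qian}. It states that the squared $2$-variation of the first $m$ partial sums of i.i.d.\ centred variables with unit variance, divided by $2m\log\log m$, tends to $1$ in probability. Thus $V_2(B^{(m)})/\sqrt{2\log\log m}\to1$ in probability. In all three cases, $\E[V_\rho(\delta K)]\ge c\,\sigma b_\rho(r)$ for some $c>0$ and all large $r$.
\end{proof}

We now turn to the growth condition of Theorem \ref{th:main1}.

\begin{Example}\label{ex:growth}
Let $g(z)=\No{z}^\gamma$ with $\gamma\in[1,2]$, and let $\sigma\ge1$. A supersolution is given by
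$$Z=\sigma e_1,\qquad M=0,\qquad K_t=\sup_{s\le t}(\sigma W^1_s+\sigma^\gamma s),\qquad Y_t=\sigma W^1_t+\sigma^\gamma t-K_t.$$
For $\beta\in(0,1/2)$, the $\beta$-H\"older constant $H$ of $W^1$ on $[0,T]$ has moments of all orders, and
$$Y^*\le\sup_{s\ge0}(\sigma Hs^\beta-\sigma^\gamma s)\le H^{\frac1{1-\beta}}\sigma^{\frac{1-\gamma\beta}{1-\beta}}.$$
The last exponent tends to $2-\gamma$ as $\beta\uparrow1/2$, whereas $\No{Z}_{\bH^p}=\sigma\sqrt T$. So a bound $\No{Z}_{\bH^p}\le C(1+\No{Y}_{\bS^q}^r)$, with $q$ and $r$ finite, forces $r(2-\gamma)\ge1$. The power $1/(2-\gamma)$ in Theorem \ref{th:main1} therefore cannot be lowered, and no polynomial bound holds for $\gamma=2$.
\end{Example}

\section{Application to reflected BSDEs}\label{sec:rbsde}

Let $p>1$. For $i=1,2$, let $\xi^i\in\bL^p$, let $g^i$ be progressively measurable and $L$-Lipschitz with $g^i(0,0)\in\bH^p$, and let $S^i$ be an adapted c\`adl\`ag obstacle with $(S^i)^+\in\bS^p$. We consider solutions of the corresponding reflected BSDEs. As in \cite[Section 3]{BPTZ}, these are c\`adl\`ag supersolutions with $(Y^i,Z^i,M^i,K^i_T)\in\bS^p\times\bH^p\times\bM^p\times\bL^p$ and
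$$Y^i_T=\xi^i,\qquad Y^i\ge S^i,\qquad\int_0^T(Y^i_{s-}-S^i_{s-})dK^i_s=0.$$
Set $F:=\int_0^T|\delta g_s(Y^1_s,Z^1_s)|ds$ and $\mathcal E:=\No{\delta\xi}_p+\No{F}_p+\No{\delta S}_{\bS^p}$. By \cite[Proposition 3.2(ii)]{BPTZ},
\begin{equation}\label{eq:dYref}
\No{\delta Y}_{\bS^p}\le C(p,L,T)\,\mathcal E.
\end{equation}
The Skorokhod condition confines the square root to the obstacle. An estimate of this type is given in \cite[Proposition 3.3]{BPTZ} for $p=2$ and for $\delta(M-K)$.

\begin{Theorem}\label{th:ref}
There is a constant $C=C(p,L,T)$ such that
$$\No{\delta Z}_{\bH^p}+\No{\delta M}_{\bM^p}+\No{\delta K}_{\bS^p}\le C\Big(\mathcal E+\No{\delta S}_{\bS^p}^{1/2}\No{K^1_T+K^2_T}_p^{1/2}\Big).$$
In particular, for a fixed obstacle, all four components are Lipschitz in $(\xi,g)$, with no loss of integrability.
\end{Theorem}

\begin{proof}
We use the notation \eqref{eq:diff}. The Skorokhod conditions give
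$$\int_0^T\delta Y_{s-}d\delta K_s=\int_0^T(S^1_{s-}-Y^2_{s-})dK^1_s+\int_0^T(S^2_{s-}-Y^1_{s-})dK^2_s\le\delta S^*(K^1_T+K^2_T).$$
Hence $-I_T\le X^*\Gamma_T+\delta S^*(K^1_T+K^2_T)$. By \eqref{eq:path}, \eqref{eq:Gamma} and Young's inequality, for every $\theta\in(0,1)$,
$$\Qc\le\sqrt{2\,\delta S^*(K^1_T+K^2_T)}+\theta(\Qc+\bar N^*)+C(\theta,L,T)(X^*+P^*+F).$$
Here $\No{\Qc}_p$ is finite, and $\|\bar N^*\|_p\le C\No{\Qc}_p$ by the BDG inequality. We choose $\theta$ small, and use Lemma \ref{lem:path}(ii) and \eqref{eq:dYref}, to obtain the stated bound for $\No{\Qc}_p$. The bound for $\delta K$ follows from \eqref{eq:dK} and \eqref{eq:Gamma}.
\end{proof}

The exponent $1/2$ is again optimal. Indeed, the supersolutions built for Theorem \ref{th:sharp} solve the reflected BSDEs with obstacles $S^i=Y^i$.

\section{Side remarks: exponents below one}\label{sec:small}

The range $p\ge1$ cannot be enlarged in a general filtration, even if $g=0$, $K=0$ and only $Z$ is to be estimated.

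\begin{Example}
Let $p\in(0,1)$ and $d=1$. Let $\F$ be generated by $W$ and an independent standard Poisson process $\Pi$, with first jump time $\tau_1$. For $h\in(0,T)$ and $a>0$, set $\tau:=\tau_1\wedge h$ and $B_s:=h^{-1/2}W_{hs}$. Let $U$ solve $dU_s=-aU_sds+dB_s$ on $[0,1]$, with $U_0=0$. Define
$$Z:=h^{-1/2}\1_{[0,\tau]},\qquad M_t:=\frac ah\int_0^{t\wedge\tau}U_{s/h}(d\Pi_s-ds),\qquad Y:=Z\star W+M.$$
Then $Y_t=U_{t/h}$ for $t<\tau$, and $Y^*\le U^*_1(1+\frac ah\1_{\{\tau_1\le h\}})$. By independence,
$$\No{Y}_{\bS^p}^p\le\E[(U^*_1)^p]\,(1+a^ph^{1-p}),\qquad\text{while}\qquad\No{Z}_{\bH^p}^p\ge e^{-h}.$$
The formula $U_s=e^{-as}B_s+\int_0^sae^{-a(s-r)}(B_s-B_r)dr$ shows that $U^*_1\le2B^*_1$, and that $U^*_1\to0$ a.s.\ as $a\to\infty$. Letting $h\to0$ and then $a\to\infty$, we make $\No{Y}_{\bS^p}$ arbitrarily small while $\No{Z}_{\bH^p}$ stays bounded away from $0$. So Theorem \ref{th:main1} fails for $p<1$. Comparison with the zero solution shows that Theorem \ref{th:main2} fails as well.
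\end{Example}

One can remedy this either by excluding jumps of the martingale part or by changing the norm of $Y$. Set
$$\No{X}_{\bD}:=\sup_\tau\E[|X_\tau|],\qquad\No{\zeta}_w:=\sup_{\lambda>0}\lambda\,\P(|\zeta|>\lambda),$$
where $\tau$ runs over the stopping times bounded by $T$. Recall that $\No{\zeta}_p\le C_p\No{\zeta}_w$ for $p<1$.

\begin{Theorem}
{\rm(i)} If $M$ (resp.\ $\delta M$) is continuous, then Theorem \ref{th:main1} (resp.\ Theorem \ref{th:main2}) holds for all $p\in(0,1)$, with the right-hand sides multiplied by a constant depending on $p$.

{\rm(ii)} In any filtration, the following bounds hold with $C=C(L,T)$. If $g_t(y,z)\le f_t+L(|y|+\No{z})$, then
$$\Big\|\Big(\int_0^T\No{Z_s}^2ds+[M]_T\Big)^{1/2}+K_T\Big\|_w\le C\big(\No{Y}_{\bD}+\No{F}_w\big).$$
Under \eqref{eq:gap}, if $\No{\delta Y}_{\bD}\le\eps\le\kappa$ and $\No{K^1_T\wedge K^2_T+F}_w\le\kappa$, then
$$\No{\Qc}_w\le C\sqrt{\kappa\eps},\qquad\No{\delta K^*}_w\le C\big(\sqrt{\kappa\eps}+\No{F}_w\big).$$
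\end{Theorem}

\begin{proof}
The pathwise inequality \eqref{eq:master} uses no integrability. To exploit it in a quasi-norm, we need only a bound on $G=X^*\vee P^*$ and a BDG inequality.

(i) Here $N$ is continuous, so $P=X$ and $G=X^*$. The BDG inequality and Lemma \ref{lem:var} hold for all $p>0$. The proofs of Section 2 therefore apply, with the quasi-triangle inequality of $\bL^p$.

(ii) Assume that $\No{X}_{\bD}<\infty$. Since $P$ is the predictable projection of $X$, the optional and predictable section theorems give $\No{X^*}_w\le\No{X}_{\bD}$ and $\No{P^*}_w\le\No{X}_{\bD}$. We claim that, for every stopping time $\tau\le T$ and every predictable $\phi$ with $|\phi|\le1$,
\begin{equation}\label{eq:weakbdg}
\No{(\phi\star N)^*_\tau}_w\le C\Xi,\qquad\text{where }\ \Xi:=\big\|[N]_\tau^{1/2}\big\|_w+\No{X}_{\bD}.
\end{equation}
Fix $\lambda>0$, let $\nu:=\inf\{t\le\tau:[N]_t>\lambda^2\}$ with $\inf\emptyset=\infty$, and set
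$$N':=\big(\phi\,\1_{\{|P|\le\lambda\}}\1_{[0,\nu\wedge\tau]}\big)\star N.$$
On the event $\{P^*\le\lambda,\ \nu=\infty\}$, $N'$ coincides with $\phi\star N$ stopped at $\tau$. The complement of this event has probability at most $\Xi/\lambda$. Since $\Delta N=X-P$, we have $[N']_T^{1/2}\le\zeta_1+\zeta_2$, where
$$\zeta_1:=[N]_\tau^{1/2}\wedge\lambda,\qquad\zeta_2:=(|X_\nu|+\lambda)\1_{\{\nu<\infty\}}.$$
These variables satisfy $\E[\zeta_1^2]\le2\lambda\Xi$ and $\E[\zeta_2]\le\Xi$.

The function $\Phi(x):=\sqrt{1+x^2}-1$ is convex and moderate, and $\Phi(x+y)\le x^2+y$ for $x,y\ge0$. The BDG inequality for such functions \cite[VII.92]{DM} gives
$$\P\big((N')^*>\lambda\big)\le C\,\E\big[\Phi([N']_T^{1/2}/\lambda)\big]\le C\,\E\big[\zeta_1^2/\lambda^2+\zeta_2/\lambda\big]\le C\,\Xi/\lambda.$$
This proves \eqref{eq:weakbdg}.

Now evaluate \eqref{eq:master} at $\tau_k$, with $\gamma=1$ and $\Lambda=L\sqrt T$. We have $\|[N]_{\tau_k}^{1/2}\|_w\le\No{k+2G}_w<\infty$. By \eqref{eq:weakbdg}, we can absorb the term multiplied by $\theta$ when $\theta$ is small. Letting $k\to\infty$ and using $\|\sqrt{X^*v}\|_w\le C\No{X^*}_w^{1/2}\No{v}_w^{1/2}$, we obtain
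$$\No{Q_T}_w+\No{N^*}_w\le C\big(\No{X}_{\bD}^{1/2}\No{v}_w^{1/2}+\No{X}_{\bD}\big).$$
We choose $X$ and $v$ as in the proofs of \eqref{eq:lin} and Theorem \ref{th:main2}(i). The bounds on $K$ and $\delta K$ follow from $K_T\le2Y^*+N^*+A^1_T$ and from \eqref{eq:dK}.
\end{proof}

\appendix
\section{Appendix}

For $\rho>2$, the following lemma is L\'epingle's inequality \cite{Lep}. For $\rho<2$, it is closely related to the interpolation estimates of Pisier and Xu \cite{PX}. For $\rho=2$, it extends to martingales the iterated logarithm bounds known for Brownian motion \cite{Taylor} and for random walks \cite{Qian,LL}. The first step of the proof adapts the dyadic argument of these last works. The third step combines Davis' decomposition with Heath's interpolation of martingales \cite{Heath}.

\begin{Lemma}\label{lem:var}
Let $p\ge1$ and $\rho\in[1,\infty]$. For every local martingale $N$ with $N_0=0$ and every $n\ge1$,
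$$\No{V_{\rho,n}(N)}_p\le C(p,\rho)\,b_\rho(n)\,\big\|[N]_T^{1/2}\big\|_p.$$
If $N$ is continuous, this holds for all $p>0$.
\end{Lemma}

\begin{proof}
Since $V_{\infty,n}\le V_{3,n}$, we may assume that $\rho<\infty$.

{\bf 1.} Let $B$ be a Brownian motion. We first show that, for every $r\ge1$,
\begin{equation}\label{eq:BM}
\No{V_{\rho,n}(B|_{[0,1]})}_r\le C(r,\rho)\,b_\rho(n).
\end{equation}
For $j\ge0$ and $0\le i<2^j$, let $\zeta_{j,i}$ be $2^{j/2}$ times the oscillation of $B$ on $[i2^{-j},(i+2)2^{-j}]$. These variables have a common law with Gaussian tails. Hence there is $c=c(r,\rho)>0$ such that
$$\big\|\zeta_{j,i}^\rho\1_{\{\zeta_{j,i}>u\}}\big\|_r\le Ce^{-cu^2},\quad u\ge0.$$
Take at most $n$ non-overlapping intervals $[s_k,t_k]\subset[0,1]$ of positive length. Define $j_k$ by $2^{-j_k-1}<t_k-s_k\le2^{-j_k}$, and set $i_k:=\lfloor2^{j_k}s_k\rfloor$. Then $|B_{t_k}-B_{s_k}|\le2^{-j_k/2}\zeta_{j_k,i_k}$, and each pair $(j,i)$ occurs at most twice. For any deterministic thresholds $u_j\ge0$, it follows that
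$$\sum_k|B_{t_k}-B_{s_k}|^\rho\le\Sigma_1+\Sigma_2,$$
where
$$\Sigma_1:=\sum_k\big(2^{-j_k/2}u_{j_k}\big)^\rho,\qquad\Sigma_2:=2\sum_{j,i}2^{-j\rho/2}\zeta_{j,i}^\rho\1_{\{\zeta_{j,i}>u_j\}}.$$
The variable $\Sigma_2$ does not depend on the intervals, and $\No{\Sigma_2}_r\le C\sum_j2^{j(1-\rho/2)}e^{-cu_j^2}$.

If $\rho>2$, we take $u_j=0$ for all $j$, and \eqref{eq:BM} follows. If $\rho\le2$, let $m:=\lceil\log_2n\rceil$ and take $u_j=2^{(j-m)/2}$ for $j>m$. These levels contribute at most $n2^{-m\rho/2}\le n^{1-\rho/2}$ to $\Sigma_1$, and at most $Cn^{1-\rho/2}$ to $\No{\Sigma_2}_r$. For the levels $j\le m$, there are two cases.
\begin{itemize}
\item If $\rho<2$, take $u_j=0$. They contribute nothing to $\Sigma_1$, and at most $Cn^{1-\rho/2}$ to $\No{\Sigma_2}_r$.
\item If $\rho=2$, take $u_j^2=c^{-1}\log(m+2)$. Since $\sum_k2^{-j_k}\le2$, they contribute at most $2c^{-1}\log(m+2)$ to $\Sigma_1$. They contribute at most $C$ to $\No{\Sigma_2}_r$.
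\end{itemize}
In both cases the total is at most $Cb_\rho(n)^\rho$, which proves \eqref{eq:BM}.

{\bf 2.} Let $N$ be continuous and $p>0$. By the Dambis--Dubins--Schwarz theorem, on an enlarged space, $N=B_{[N]}$ for a Brownian motion $B$, and $\tau:=[N]_T$ is a stopping time of a filtration in which $B$ is a Brownian motion. For $k\in\mathbb Z$, set
$$U_k:=3^{-1/2}2^{-k}\,V_{\rho,n}(B|_{[4^k,4^{k+1}]}).$$
This variable has the law of $V_{\rho,n}(B|_{[0,1]})$ and is independent of the event $\{\tau>4^k\}$. The seminorm $V_{\rho,n}$ is subadditive over adjacent time intervals, and $V_{\rho,n}(B|_{[0,s]})\to0$ as $s\to0$. Therefore
$$V_{\rho,n}(N)\le\sqrt3\sum_k2^kU_k\1_{\{\tau>4^k\}}\le C\tau^{1/4}\,\Xi,\qquad\text{where }\ \Xi:=\sup_k2^{k/2}U_k\1_{\{\tau>4^k\}}.$$
By independence and \eqref{eq:BM},
$$\E[\Xi^{2p}]\le\E[U_0^{2p}]\sum_k2^{kp}\,\P(\tau>4^k)\le Cb_\rho(n)^{2p}\,\E[\tau^{p/2}].$$
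The Cauchy--Schwarz inequality gives $\No{V_{\rho,n}(N)}_p\le Cb_\rho(n)\|\tau^{1/2}\|_p$.

{\bf 3.} Let $N$ be c\`adl\`ag and $p\ge1$. We may assume that $[N]_T^{1/2}\in\bL^p$, so that $N$ is a martingale. By right-continuity, monotone convergence along dyadic grids and the BDG inequality, it suffices to prove that
$$\No{V_{\rho,n}(R)}_p\le Cb_\rho(n)\No{R^*}_p$$
for every discrete martingale $(R_k)_{0\le k\le m}$ with $R_0=0$ and $R^*\in\bL^p$, with $C$ independent of $m$.

Let $d_k:=\max_{1\le j\le k}|R_j-R_{j-1}|\le2R^*$ and $d_0:=0$. Davis' decomposition \cite[Section 14]{Bur}, taken in the natural filtration of $R$, gives martingales $R'$ and $R''$, null at $0$, such that
$$R=R'+R'',\qquad|R'_k-R'_{k-1}|\le4d_{k-1},\qquad\No{V_1(R'')}_p\le C_p\No{d_m}_p.$$

Only the law of $R$ matters, so we may realise it from a Brownian motion $w$. We define $R_k$ recursively as the quantile of its conditional law given $(R_0,\dots,R_{k-1})$, evaluated at the uniform variable obtained from $w_k-w_{k-1}$ through the Gaussian distribution function. Then $R'$ is also a martingale for $(\Fc^w_k)_{k\le m}$.

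The martingale $\hat R_t:=\E[R'_m|\Fc^w_t]$ is continuous and agrees with $R'$ at integer times. For $t\in[k-1,k]$,
$$|\hat R_t-R'_{k-1}|=\big|\E[R'_k-R'_{k-1}|\Fc^w_t]\big|\le4d_{k-1}.$$
Hence $\hat R^*\le R^*+V_1(R'')+4d_m$, and $\|[\hat R]_m^{1/2}\|_p\le C\No{R^*}_p$ by the BDG inequality. Finally, $V_{\rho,n}(R)\le V_{\rho,n}(\hat R)+V_1(R'')$ and $b_\rho\ge1$, so Step 2 concludes the proof.
\end{proof}

\end{document}
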